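# Mirković–Vilonen polytopes for all symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Kamnitzer and Tingley identified the crystal B(−∞) of a symmetric affine Kac–Moody algebra with a combinatorially defined set of decorated polytopes. We prove such a theorem for every symmetrizable Kac–Moody algebra, answering a question of Tingley and Webster. The main step is a closed formula for the polygons of rank two hyperbolic type. It also gives an exact formula, without signs, for the root multiplicities of these algebras.

## 1. Introduction

Let 𝔤 be a symmetrizable Kac–Moody algebra with simple roots αᵢ (i ∈ I), root lattice Q, positive cone Q₊ and V = Q⊗ℝ. Let B = B(−∞), with lowest element 1, and let B_ν be the set of its elements of weight ν.

### 1.1 Previous results

There are two general ways to attach a polytope P(b) ⊂ V to b ∈ B.

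* For symmetric 𝔤, the *Harder–Narasimhan polytope* is the convex hull of the dimension vectors of the submodules of a general point of the component Λ_b of Lusztig's nilpotent variety [BKT].
* For any 𝔤, the *KLR polytope* is the convex hull of the weights μ with Res_{μ, wt b−μ} L_b ≠ 0, where L_b is the simple KLR module indexed by b [TW].

In finite type these are the MV polytopes, characterized by Kamnitzer [Kam]. In symmetric affine type, [BKT, Theorem 1.4] together with [BDKT] gives a bijection from B onto a combinatorially defined set of decorated polytopes. Tingley and Webster [TW] extended this to all affine types, and proved that the two constructions agree in symmetric affine type. Muthiah and Tingley [MT] related them to PBW bases.

In general type, [TW, Theorem D] shows that b is determined by its KLR polytope with edges labelled by semicuspidal modules. Tingley and Webster ask for an intrinsic characterization and write: "We do not even have a conjecture for a true combinatorial characterization." To my knowledge this has remained open even in rank two.

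In rank two, Tingley [Tin] found necessary conditions for a component to be stable. They give upper bounds for root multiplicities that are not exact; see [CT] for rank three. Kang, Lee and Lee [KLL] express rank two multiplicities as sums over Dyck paths with signed weights.

### 1.2 New results

In both constructions, b splits at each vertex μ of P(b) into a pair (b_μ, b^μ) ∈ B_μ × B_{wt b−μ}; see §2. We call this pair the *label* of μ. The vertices other than 0 and wt b are called *inner*.

We define sets MV_ν by induction on the height of ν ∈ Q₊. An element p ∈ MV_ν has a lattice polytope P(p) with {0,ν} ⊂ P(p) ⊂ {μ : 0 ≤ μ ≤ ν}. Each inner vertex μ has a label in MV_μ × MV_{ν−μ}.

If ν involves at most two simple roots, then MV_ν = B_ν. The labelled polygons are given by the explicit rule consisting of §3.1 and Theorem 2 below.

Otherwise MV_ν is the set of **all** labelled polytopes P as above that have an inner vertex and satisfy the following two conditions.

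* **(V)** At an inner vertex μ with label (x,z), we have cone(P−μ) = cone(P(x)−μ) + cone(P(z)).
* **(E)** Two adjacent inner vertices are comparable, say μ < μ′. If their labels are (x,z) and (x′,z′), there is w ∈ MV_{μ′−μ} such that (x,w) is a label of x′ and (w,z′) is a label of z.

**Theorem 1.** For every symmetrizable 𝔤 and every ν, sending b to its labelled polytope is a bijection B_ν → MV_ν. This map is the same for all KLR algebras of 𝔤, over any field. For symmetric 𝔤 it also equals the map given by the preprojective algebra.

The characterization by 2-faces also extends to all types (Corollary 4.1). In rank at least three, our description is a recursion on height rather than a closed formula.

Now let I = {0,1}. For {i,j} = I put mⱼ = −⟨αⱼ^∨, αᵢ⟩, and assume m₀m₁ > 4. Define q > 1 by q + 2 + q⁻¹ = m₀m₁, and put

$$\rho_j=\frac{m_j}{1+q^{-1}},\qquad d_i(p\alpha_i+p'\alpha_j)=\rho_j\,p-p',\qquad d=d_0,\quad r=d_1,\quad c=s_1s_0 .$$

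The positive imaginary roots are the points of Q at which d > 0 and r > 0.

A *c-partition* is a finite sequence y = (y₁,…,y_ℓ) of positive imaginary roots with r(y₁) ≥ … ≥ r(y_ℓ). Its weight is

$$|y|=y_1+c\,y_2+\dots+c^{\ell-1}y_\ell .$$

Each term lies in Q₊∖{0}, so there are finitely many c-partitions of a given weight. For S ⊂ {1,…,ℓ}, let y_S be the subsequence indexed by S. With y_{ℓ+1} = 0, put

$$Z_k=\sum_{l\ge k}c^{\,|S\cap[1,l]|}(y_l-y_{l+1}),\qquad y^S=(Z_k)_{k\notin S}.\tag{1.1}$$

Call θ ∈ V* *generic* if it vanishes at no nonzero point of Q. Call b *pure* if, on P(b), the form d is maximal at wt b and r is minimal at 0. Saito reflections reduce all rank two computations to pure elements and to the forms θ = d − λr with λ > 0 (§3.1).

**Theorem 2.** There is an explicit weight-preserving bijection y ↦ b(y) from c-partitions onto pure elements (Proposition 3.4). Let θ = d − λr be generic, with λ > 0. Then a unique subset S minimizes θ(|y_S|). The vertex of P(b(y)) maximizing θ is |y| − |y_S|, and its label is (b(y^S), b(y_S)).

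Let β = β₀α₀ + β₁α₁ be a positive imaginary root with gcd(β₀,β₁) = 1. Call a c-partition y of weight in ℤ_{>0}β *stable* if, for every nonempty proper subset S, the vector |y_S| = pα₀ + p′α₁ satisfies pβ₁ > p′β₀.

**Theorem 3.** The multiplicity of nβ is the number of Lyndon words of total weight nβ in the alphabet of stable c-partitions with weights in ℤ_{>0}β. In particular, mult β is the number of stable c-partitions of β.

*Example.* Take m₀ = m₁ = 3 and β = 4α₀ + 5α₁, a root of multiplicity 9. Write pp′ for pα₀ + p′α₁. The sequences (c^{k−1}y_k) for the stable c-partitions of β are

(45), (11,34), (22,23), (33,12), (11,11,23), (11,22,12), (22,11,12), (21,12,12), (11,11,11,12).

*Sources of ideas.* Splitting at vertices comes from [BKT] and [TW], and is the theme of [Bau]. The inequalities in Lemma 3.2 appear in [Tin] as necessary conditions for stability. I found c-partitions by analogy with the Jordan types of nilpotent Higgs sheaves [MS] and with Bozec's semistability criterion for them [Boz]. No result on Higgs sheaves is used.

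## 2. Factorization systems

### 2.1 Crystal facts

Write eᵢ, fᵢ for the raising and lowering operators of B. Put φᵢ(b) = max{n : fᵢⁿb ≠ 0} and tᵢb = fᵢ^{φᵢ(b)}b. Stars denote conjugation by Kashiwara's involution. We use two standard facts ([KS]; see [TW, Proposition 1.4 and Corollary 1.5]).

**(B1)** For i ≠ j, the operator eᵢ preserves φⱼ\* and commutes with eⱼ\* and tⱼ\*. The same holds with starred and unstarred symbols exchanged.

**(B2)** Each orbit of eᵢ, fᵢ, eᵢ\*, fᵢ\* contains a unique x₀ with φᵢ = φᵢ\* = 0. Put n = −⟨αᵢ^∨, wt x₀⟩, which is nonnegative. For a + a′ ≤ n, the element $e_i^a(e_i^*)^{a'}x_0=(e_i^*)^{a'}e_i^ax_0$ has (φᵢ, φᵢ\*) = (a,a′). When a + a′ = n, the operators $e_i^k$ and $(e_i^*)^k$ agree on it and raise both numbers by k. These elements exhaust the orbit.

The Saito reflection σᵢ : {φᵢ\* = 0} → {φᵢ = 0} is the bijection $e_i^ax_0\mapsto(e_i^*)^{n-a}x_0$. It acts on weights by sᵢ. Put εᵢ\*(x) = φᵢ\*(x) − ⟨αᵢ^∨, wt x⟩. If φᵢ(x) = 0 and J = εᵢ\*(x), then (B2) gives

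$$\sigma_i^{-1}x=e_i^{J}t_i^*x,\qquad t_i^*e_i^ax=e_i^{\min(a,J)}t_i^*x,\qquad \varepsilon_i^*(e_i^ax)=\max(J-a,0)-a.\tag{2.1}$$

### 2.2 Axioms

Suppose each b ∈ B has a lattice polytope P(b) with {0, wt b} ⊂ P(b) ⊂ {0 ≤ μ ≤ wt b}. For generic θ, let μ_θ(b) be the vertex maximizing θ, and put

$$B_\theta^+=\{b:\mu_\theta(b)=\operatorname{wt}b\},\qquad B_\theta^-=\{b:\mu_\theta(b)=0\}.$$

Suppose also that a product x·z, of weight wt x + wt z, is given on the union of the sets B_θ⁺ × B_θ⁻. We call these data a *factorization system* if (F1)–(F5) hold.

**(F1)** The element 1 is a unit. For each generic θ, the product B_θ⁺ × B_θ⁻ → B is bijective. The preimage of b is its *θ-factorization*.

**(F2)** P(x) ∪ (wt x + P(z)) ⊂ P(x·z) ⊂ P(x) + P(z).

By (F2), a product x·z is a θ-factorization exactly when μ_θ(x·z) = wt x. So each vertex μ of P(b) gives a unique factorization b = b_μ·b^μ with wt b_μ = μ.

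**(F3)** Let μ, μ′ be vertices of P(b) with μ ∈ P(b_{μ′}) or μ′ ∈ μ + P(b^μ). Then there is w with b_{μ′} = b_μ·w and b^μ = w·b^{μ′}.

**(F4)** If θ(αᵢ) < 0 and θ(αⱼ) ≫ 0 for all j ≠ i, the θ-factorization of b is $(t_ib)\cdot(e_i^{\varphi_i(b)}1)$. With the opposite signs it is $(e_i^{\varphi_i^*(b)}1)\cdot(t_i^*b)$.

**(F5)** Let θ(αᵢ) > 0 and (x,z) ∈ B_θ⁺ × B_θ⁻, with φᵢ\*(x) = φᵢ\*(z) = 0. If $(\sigma_ix,\sigma_iz)\in B^+_{s_i\theta}\times B^-_{s_i\theta}$, then σᵢ(x·z) = σᵢx·σᵢz.

From (F2) and (F4),

$$P(t_ib)\subset P(b),\qquad \varphi_i^*(b)\alpha_i+P(t_i^*b)\subset P(b).\tag{2.2}$$

Write θ ≤ θ′ if this inequality holds on all simple roots. Then B_θ⁺ ⊂ B_{θ′}⁺ and B_{θ′}⁻ ⊂ B_θ⁻.

**Lemma 2.1.** In a factorization system the following hold. Parts (a) and (b) use only (F1)–(F4).

(a) If θ ≤ θ′, then μ = μ_θ(b) and μ′ = μ_{θ′}(b) satisfy the hypothesis of (F3). Moreover (x·w)·z = x·(w·z) for x ∈ B_θ⁺, w ∈ B_θ⁻ ∩ B_{θ′}⁺ and z ∈ B_{θ′}⁻.

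(b) Let μ be a vertex of P(b).

* If μ ∈ P(tᵢb), then φᵢ(b^μ) = φᵢ(b) and tᵢb = b_μ·tᵢ(b^μ). This applies to μ = μ_θ(b) when θ(αᵢ) < 0.
* If μ ∈ φᵢ\*(b)αᵢ + P(tᵢ\*b), then φᵢ\*(b_μ) = φᵢ\*(b) and tᵢ\*b = tᵢ\*(b_μ)·b^μ. This applies to μ = μ_θ(b) when θ(αᵢ) > 0.

(c) Let θ(αᵢ) > 0 and φᵢ\*(b) = 0. If b = x·z is the θ-factorization, then σᵢb = σᵢx·σᵢz is the sᵢθ-factorization.

*Proof.* (a) Since b^{μ′} ∈ B_θ⁻, (F2) shows that θ attains its maximum over P(b) on P(b_{μ′}). So μ ∈ P(b_{μ′}).

For the second claim, x·w ∈ B_{θ′}⁺ by (F2). For b = (x·w)·z the first claim gives μ = wt x. Then (F3) gives b_μ = x and b^μ = w·z.

(b) We prove the first statement; the second is symmetric. Put n = φᵢ(b). By (F4), n is the largest k with wt b − kαᵢ ∈ P(b). Hence φᵢ(b^μ) ≤ n by (F2), which settles the case n = 0.

Let n > 0. By (F3) and (F4) there is w with tᵢb = b_μ·w and b^μ = w·eᵢⁿ1. The last product is an η-factorization for some η with η(αᵢ) < 0. It remains one when the values η(αⱼ), j ≠ i, are increased. So (F4) gives w = tᵢ(b^μ) and φᵢ(b^μ) = n.

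If θ(αᵢ) < 0, choose θ′ ≥ θ as in (F4). Then (a) gives μ_θ(b) ∈ P(tᵢb).

(c) We have φᵢ\*(x) = 0 by (b), and φᵢ\*(z) = 0 since z ∈ B_θ⁻. We use induction on the height of wt b. If x, z ≠ 1, the induction hypothesis shows that (F5) applies, and we are done.

Suppose that both factors in the sᵢθ-factorization of σᵢb differ from 1. They have φᵢ = 0, so they can be written σᵢx′ and σᵢz′, with wt x′ + wt z′ = wt b. By induction (x′,z′) ∈ B_θ⁺ × B_θ⁻. Then (F5) gives b = x′·z′, and we are in the previous case.

Otherwise both factorizations have a factor 1. It is on the same side in both, because θ(wt b) = (sᵢθ)(wt σᵢb). ∎

### 2.3 The two models

**Proposition 2.2.** The KLR polytopes form a factorization system. For symmetric 𝔤, so do the Harder–Narasimhan polytopes.

*Proof for KLR algebras.* We ignore grading shifts. We use the Mackey filtration and the following facts from [KL, LV]; see also [TW, §1].

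* $L_{e_ib}$ is the head of L_b∘L(i), and $L_{e_i^*b}$ is the head of L(i)∘L_b.
* Res_{wt b−nαᵢ, nαᵢ} L_b equals $L_{t_ib}\boxtimes L(i^n)$ for n = φᵢ(b), and is zero for larger n. The starred analogue also holds.
* (Jump lemma.) If x is an element as in (B2) with a + a′ = n, then L_x∘L(i^k) ≅ L(i^k)∘L_x is simple.

Let (x,z) ∈ B_θ⁺ × B_θ⁻. A nontrivial term in the Mackey filtration of Res_{wt x, wt z}(L_x∘L_z) would give a nonzero γ ∈ Q₊ in both wt x − P(x) and P(z). Then θ(γ) would be both positive and negative. So this restriction is L_x ⊠ L_z. Since it generates L_x∘L_z, that module has a simple head, with the same restriction. Define L_{x·z} to be this head.

The restriction gives the first inclusion in (F2), and the Mackey filtration gives the second. Restriction at μ_θ(x·z) = wt x recovers (x,z).

Given b, choose a simple submodule L_x ⊠ L_z of the restriction of L_b at μ_θ(b). By maximality of θ at this vertex, (x,z) ∈ B_θ⁺ × B_θ⁻. By adjunction, b = x·z. This proves (F1), and the second fact above gives (F4).

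For (F3), suppose μ ∈ P(b_{μ′}); the other case is symmetric. Then μ is a vertex of P(b_{μ′}). Let b_{μ′} = x·w be the factorization at μ. Restricting L_b at μ and μ′ in the two possible orders gives

$$L_x\boxtimes L_w\boxtimes L_{b^{\mu'}}\cong L_{b_\mu}\boxtimes\operatorname{Res}L_{b^\mu}.$$

So x = b_μ, and μ′ − μ lies in P(b^μ). It is a vertex of P(b^μ) by (F2), and its label is (w, b^{μ′}).

For (F5) we follow an argument of [TW, §2]. By (B2) there is an element x̃, as in the jump lemma, that is obtained from x by a power of eᵢ\* and from σᵢx by a power of eᵢ. Define z̃ from z in the same way. For suitable k, k′, N, N′, the module L_x̃∘L_z̃ is a quotient of both

$$L_{\tilde x}\circ L(i^k)\circ L_z\cong L_{(e_i^*)^Nx}\circ L_z\qquad\text{and}\qquad L_{\sigma_ix}\circ L(i^{k'})\circ L_{\tilde z}\cong L_{\sigma_ix}\circ L_{e_i^{N'}\sigma_iz}.$$

By Lemma 2.1(b), the pairs on the right are the θ-factorization of $(e_i^*)^N(x\cdot z)$ and the sᵢθ-factorization of $e_i^{N'}(\sigma_ix\cdot\sigma_iz)$. So both modules have simple heads, and these two crystal elements coincide.

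Thus σᵢ(x·z) and σᵢx·σᵢz lie in the same orbit of (B2). They have the same weight and both have φᵢ = 0, so they are equal.

*Proof for preprojective algebras.* Define Λ_{x·z} as the closure of the set of extensions of a general point of Λ_z by a general point of Λ_x. Then (F1) is [BKT, Theorem 4.4].

For M general in Λ_b, each vertex μ is the dimension vector of a unique submodule M_μ, and (M_μ, M/M_μ) is general in $\Lambda_{b_\mu}\times\Lambda_{b^\mu}$ [BKT, §§3.2, 4.5]. A submodule of M is an extension of a submodule of M/M_μ by a submodule of M_μ. These facts give (F2).

Either hypothesis of (F3) gives M_μ ⊂ M_{μ′}, by uniqueness. Cutting M at the two vertices in either order shows that M_μ, M_{μ′}/M_μ and M/M_{μ′} are general in their components. A general point lies on only one component, so (F3) follows.

Axiom (F4) is the definition of the crystal structure on components.

Finally, the reflection functor Σᵢ\* replaces the space at vertex i by the cokernel of the outgoing map. By the snake lemma it is exact on modules with zero i-socle. When φᵢ\*(b) = 0, it takes general points of Λ_b to general points of $\Lambda_{\sigma_ib}$ [BKT, Propositions 5.1 and 5.23]. Applying it to 0 → M_μ → M → M/M_μ → 0 gives (F5). ∎

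From now on we fix an arbitrary factorization system. It restricts to one for each Levi subalgebra.

## 3. Rank two

In this section I = {0,1} = {i,j}.

### 3.1 Reduction to pure elements

Lemma 2.1 gives two reduction steps.

* *Forward step at i*, when θ(αᵢ) > 0. If σᵢtᵢ\*b = x·z is the sᵢθ-factorization, then the θ-factorization of b is $\big((e_i^*)^{\varphi_i^*(b)}\sigma_i^{-1}x\big)\cdot\sigma_i^{-1}z$.
* *Backward step at i*, when θ(αᵢ) < 0. If σᵢ⁻¹tᵢb = x·z is the sᵢθ-factorization, then the θ-factorization of b is $\sigma_ix\cdot\big(e_i^{\varphi_i(b)}\sigma_iz\big)$.

Suppose θ is positive on only finitely many positive roots. Each forward step lowers their number by one. We therefore reach a form that is negative on both simple roots, for which every factorization has first factor 1. Backward steps deal in the same way with forms that are negative on only finitely many positive roots. This covers all generic θ in finite and affine type.

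Assume from now on that m₀m₁ > 4. Then q is irrational, so d₀ and d₁ are generic. Direct computation gives

$$\rho_0\rho_1=q,\quad \rho_j+\rho_i^{-1}=m_j,\quad d_i\circ s_i=\rho_j\,d_j,\quad r\circ c=q\,r,\quad d\circ c=q^{-1}d.$$

A factorization depends only on its vertex, so we may avoid forms proportional to d₀ or d₁. The directions of the real roots accumulate only at the boundary of the imaginary cone. Hence the forms still to be treated are, up to positive scalars, θ = dᵢ − λdⱼ with λ > 0.

For these we can take a forward step at i or a backward step at j. Either produces a form of the same kind with i and j exchanged. The same is true of the forms dᵢ and −dⱼ.

Put $\Pi_i=B^+_{d_i}\cap B^-_{-d_j}$, so that Π₀ is the set of pure elements. Elements of Πᵢ have φᵢ\* = φⱼ = 0. By Lemma 2.1(c), σᵢ : Πᵢ → Πⱼ is a bijection.

If ν ∈ Q₊ and dⱼ(ν) < 0, then ht(sᵢν) < ht ν, because mᵢ < 2ρᵢ. So a forward step lowers the height of the first factor of the (−dⱼ)-factorization, unless that factor is 1. Likewise, a backward step lowers the height of the second factor of the dᵢ-factorization, unless it is 1.

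Consequently, finitely many forward steps make the former factor equal to 1. Finitely many backward steps then make the latter equal to 1, and they keep the former equal to 1. After at most one more step the element is in Π₀. **Theorem 2 therefore completes an explicit rule for all labelled polygons in rank two.**

The same descent gives a criterion that we use below.

**(D)** If all of σᵢb, σⱼσᵢb, σᵢσⱼσᵢb, … are defined, then $b\in B^-_{-d_j}$. If all of σⱼ⁻¹b, σᵢ⁻¹σⱼ⁻¹b, … are defined, then $b\in B^+_{d_i}$.

### 3.2 Layers

Write [u]ᵢ for the coefficient of αᵢ in u. For u ∈ Q₊ put $E_i(u)=e_i^{[u]_i}e_j^{[u]_j}$. Applying tᵢ, tⱼ, tᵢ, … to b gives an expression

$$b=E_i(u_1)E_i(u_2)\cdots E_i(u_\ell)\,1$$

in which each power of a raising operator acts on an element killed by the corresponding lowering operator. We call the u_k the *i-layers* of b. They are unique up to trailing zeros.

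**Lemma 3.1.** Let b have φⱼ(b) = 0 and i-layers u_k = p_kαᵢ + p′_kαⱼ. Put J_{ℓ+1} = 0 and γ₀ = 0, and for k = ℓ,…,1 put

$$\gamma_k=\max(J_{k+1}-p'_k,0),\qquad J_k=m_jp_k-p'_k+\gamma_k .$$

Then σⱼ⁻¹b has j-layers sⱼu_k + (γ_k − γ_{k−1})αⱼ. The αⱼ-coefficient of the k-th layer is J₁ = εⱼ\*(b) for k = 1, and min(p′_{k−1}, J_k) for k > 1. All the γ_k vanish if and only if [sⱼu_{k+1}]ⱼ ≤ [u_k]ⱼ for all k.

*Proof.* Each x_k = Eᵢ(u_k)⋯Eᵢ(u_ℓ)1 has φⱼ = 0. By (B1), (2.1) and descending induction, εⱼ\*(x_k) = J_k and

$$t_j^*x_k=e_i^{p_k}\,e_j^{\min(p'_k,J_{k+1})}\,t_j^*x_{k+1}.$$

Here tⱼ\*x_k is killed by fⱼ, by (B2). The element to which $e_i^{p_k}$ is applied is killed by fᵢ, by (B1). Since $\sigma_j^{-1}b=e_j^{J_1}t_j^*x_1$ and min(p′_k, J_{k+1}) = J_{k+1} − γ_k, the layers are as stated. The last assertion follows from the recursion. ∎

We recall the string cone in rank two ([Lit, Proposition 2.1], [NZ, Theorem 4.1]). Let i₁, i₂, … be alternating. A finitely supported sequence (a_k) in ℕ is the string datum of an element of B along this word if and only if a_{k+1} ≤ R_k a_k for all k ≥ 2. Here $R_2=m_{i_3}$ and $R_k=m_{i_{k+1}}-1/R_{k-1}$. By induction, $R_k>\rho_{i_{k+1}}$.

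Call a sequence u_k = p_kαᵢ + p′_kαⱼ in Q₊ *i-admissible* if p′_k ≤ ρⱼp_k and p_{k+1} ≤ ρᵢp′_k for all k. Then (0, p₁, p′₁, p₂, …) lies in the string cone for the word j, i, j, …. So an i-admissible sequence is the sequence of i-layers of an element with φⱼ = 0.

**Lemma 3.2.** If the i-layers of b are i-admissible, then the j-layers of σⱼ⁻¹b are j-admissible. Consequently $b\in B^+_{d_i}$.

*Proof.* Write the new layers as a_kαⱼ + p_kαᵢ. By Lemma 3.1, a_{k+1} ≤ p′_k ≤ ρⱼp_k. Also J_k ≥ mⱼp_k − p′_k ≥ p_k/ρᵢ, and p′_{k−1} ≥ p_k/ρᵢ for k > 1. So p_k ≤ ρᵢa_k. Now iterate and apply (D). ∎

### 3.3 Pure elements and c-partitions

A *chain* is a sequence y = (y₁,…,y_ℓ) in Q with r(y₁) ≥ … ≥ r(y_ℓ) > 0. Thus a c-partition is a chain with all d(y_k) > 0. The definitions of |y|, y_S and y^S apply to chains. Put v_k = y_k − y_{k+1}, and call y *ample* if all v_k lie in Q₊.

The set {v ∈ Q₊ : r(v) ≥ 0} is stable under c. Indeed, its real cone is spanned by α₁ and an eigenvector of c, and cα₁ ∈ Q₊. If r(v) > 0, then q⁻ⁿcⁿv tends to a vector with positive coordinates. So for every chain y, the chain cⁿy is ample for all large n.

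For ample y put

$$E(y)=E_0(y_1)\,E_0(cy_2)\cdots E_0(c^{\ell-1}y_\ell)\,1 .$$

Call an ample chain *good* if the vectors u_k = c^{k−1}y_k are the 0-layers of E(y) and φ₁(E(y)) = 0.

For an ample c-partition, the sequence (u_k) is 0-admissible. Indeed, d(u_k) > 0 says that p′_k < ρ₁p_k. Also cu_k − u_{k+1} = c^k v_k ∈ Q₊, which gives p_{k+1} ≤ m₀p′_k − p_k ≤ ρ₀p′_k. So ample c-partitions are good.

Put C = σ₁σ₀, a permutation of Π₀.

**Lemma 3.3.** Let y be good and nonempty, and let ŷ = (y₂,…,y_ℓ). Then cŷ and ŷ are good, and

$$t_1t_0E(y)=E(c\hat y),\qquad t_0^*t_1^*E(y)=E(\hat y).$$

If y is an ample c-partition, then σ₀⁻¹σ₁⁻¹E(cy) = E(y).

*Proof.* The claims about cŷ follow from the definition of layers. Since u_k − c⁻¹u_{k+1} = c^{k−1}v_k ∈ Q₊ and c⁻¹ = s₀s₁, we have

$$[s_1u_{k+1}]_1\le[u_k]_1,\qquad [s_0s_1u_{k+1}]_0\le[s_1u_k]_0 .\tag{3.1}$$

By the first inequality and Lemma 3.1, σ₁⁻¹E(y) has 1-layers s₁u_k. So $t_1^*E(y)=e_0^{p_1}z$, where φ₀(z) = 0 and z has 1-layers s₁u₂,…,s₁u_ℓ.

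By the second inequality, σ₀⁻¹z has 0-layers c⁻¹u₂,…,c⁻¹u_ℓ, so it equals E(ŷ). Moreover ε₀\*(z) = [c⁻¹u₂]₀ ≤ p₁. Now (2.1) gives $t_0^*e_0^{p_1}z=\sigma_0^{-1}z=E(\hat y)$. This element has φ₁ = 0 by (B1) and (B2), so ŷ is good.

For the last claim, φ₀(σ₁⁻¹E(cy)) = 0 by Lemma 3.2. Apply Lemma 3.1 twice, using (3.1) for cy. ∎

For good y and every S, it follows that

$$|y|-|y_S|\in P(E(y)).\tag{3.2}$$

To see this, put S′ = {k−1 : k ∈ S, k > 1}. If 1 ∈ S, the point in question is |cŷ| − |(cŷ)_{S′}|. If 1 ∉ S, it is (|y| − |ŷ|) + (|ŷ| − |ŷ_{S′}|). In both cases, apply induction on ℓ, Lemma 3.3 and (2.2).

**Proposition 3.4.** The formula b(y) = C⁻ⁿE(cⁿy), for any n such that cⁿy is ample, defines a bijection from c-partitions onto Π₀. It satisfies wt b(y) = |y| and b(cy) = Cb(y).

*Proof.* Let y be an ample c-partition. Then E(y) ∈ B_d⁺ by Lemma 3.2. By Lemma 3.3, CⁿE(y) = E(cⁿy) is defined for all n ≥ 0, so E(y) ∈ Π₀ by (D). Thus b(y) is well defined for every c-partition and has the stated properties. The map is injective because layers are unique.

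For surjectivity, let b ∈ Π₀. Let i₁, i₂, … = 0, 1, 0, … and put $b_n=\sigma_{i_n}\cdots\sigma_{i_1}b\in\Pi_{i_{n+1}}$. Let $\pi_k^n$ be the sum of the first k of the $i_{n+1}$-layers of b_n. With i = i_n and j = i_{n+1}, Lemma 3.1 applied to b_n gives integers $\gamma_k^n\ge0$ with

$$\pi_k^n=s_i\pi_k^{n-1}+\gamma_k^n\alpha_i,\qquad\text{hence}\qquad d_j(\pi_k^n)=\rho_j^{-1}d_i(\pi_k^{n-1})-\gamma_k^n .$$

We have $d_j(\pi_k^n)\ge0$, because $\operatorname{wt}b_n-\pi_k^n\in P(b_n)$ by (2.2) and $b_n\in B^+_{d_j}$. Therefore $d_j(\pi_k^n)$ and $\gamma_k^n$ are $O(q^{-n/2})$, uniformly in k. So for large n all the integers $\gamma_k^n$ vanish.

Replacing b by its image under a power of C, we may assume that they vanish for all n. Let u₁,…,u_ℓ be the nonzero 0-layers of b. Then C^N b has 0-layers c^N u_k for every N ≥ 0. The last assertion of Lemma 3.1, applied to two consecutive steps, gives c^N(cu_k − u_{k+1}) ∈ Q₊ for all N ≥ 0.

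Put y_k = c^{1−k}u_k. Then c^N v_k ∈ Q₊ for all large N, which forces r(v_k) ≥ 0. Since y_ℓ ≠ 0, the sequence y is a chain. For large N, the chain c^N y is good and E(c^N y) = C^N b ∈ B_d⁺. Now (3.2) with S = {k} gives d(y_k) > 0. So y is a c-partition and b = b(y). ∎

### 3.4 Gluing

Fix ℓ and S ⊂ {1,…,ℓ}. Formula (1.1) defines a bijection y ↦ Z from the set of chains of length ℓ to itself. Write y† for Z in the case S = {1,…,ℓ}. For general S, grouping the terms of (1.1) by the exponent of c gives

$$(y_S)^\dagger=(Z_k)_{k\in S}.$$

Let T be another subset, and put h(k) = |T∩[1,k]| − |S∩[1,k]|. Then

$$|y_T|-|y_S|=\sum_{k\in T\setminus S}c^{\,h(k-1)}Z_k-\sum_{k\in S\setminus T}c^{\,h(k)}Z_k.\tag{3.3}$$

Indeed, c − 1 is invertible and $|y_T|=(c-1)^{-1}\sum_l(c^{|T\cap[1,l]|}-1)v_l$. So the left side equals $(c-1)^{-1}\sum_l(c^{h(l)}-1)(Z_l-Z_{l+1})$, and summation by parts gives (3.3).

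For T ⊃ S, the right side of (3.3) is the weight of the subsequence of y^S indexed by T∖S. In particular |y| = |y^S| + |y_S|.

**Lemma 3.5.** Let θ = d − λr with λ > 0. Let y′, y″ be c-partitions such that, for all subsets U,

$$\theta(|y'_U|)\ge0,\qquad \theta(|y''|-|y''_U|)\le0 .$$

Then there is a unique pair (y,S), with y a chain, such that y^S = y′ and y_S = y″. The chain y is a c-partition. For all T we have θ(|y_T|) ≥ θ(|y_S|), with strict inequality unless T ⊂ S or T ⊃ S. If θ is generic, the inequality is strict for all T ≠ S.

We call y the *gluing* of y′ and y″.

*Proof.* Put X = (y″)†. By (3.3) for y″ and its full index set, the second hypothesis says that every subsequence $X_{k_1},\dots,X_{k_n}$ satisfies

$$\theta\big(c^{-1}X_{k_1}+\dots+c^{-n}X_{k_n}\big)\le0.\tag{3.4}$$

*Existence and uniqueness.* Taking n = 1 gives d(X_k) ≤ λq⁻²r(X_k), so θ(X_k) < 0. On the other hand θ(y′_k) ≥ 0. Thus y′ and X have no entry in common. Since r is injective on Q, they merge in exactly one way into a chain Z. Let S be the set of positions occupied by X, and recover y from Z by (1.1).

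*The chain y is a c-partition.* For k ∈ S, the vector y_k is an entry of y″. Let k ∉ S and p = |S∩[1,k]|. Treating entries beyond the end of a chain as zero, we have

$$y_k=y''_{p+1}+c^{-p}(Z_k-X_{p+1}),\qquad X_{p+1}=c^{p+1}y''_{p+1}+\sum_{l>p+1}(c^l-c^{l-1})y''_l .$$

The second formula gives $d(X_{p+1})\le q^{-p-1}d(y''_{p+1})$. Since Z_k is an entry of y′, we obtain

$$d(y_k)\ge(1-q^{-1})\,d(y''_{p+1})+q^p\,d(Z_k)>0 .$$

We now estimate the two sums in (3.3). If d(u) > 0 and r(u) > 0, then θ(c^h u) is strictly decreasing in h.

*The first sum.* If k is the a-th element of T∖S, then h(k−1) ≤ a−1. So θ of the first sum is at least θ(|y′_U|) ≥ 0, where U corresponds to T∖S. It is positive unless h(k−1) = a−1 for every a.

*The second sum.* It has the form $\sum_{a=1}^nc^{h_a}X_{k_a}$, where h₀ = 0 and h_a ≥ h_{a−1} − 1. We claim that θ of any such sum is at most 0, and is negative unless h_a = −a for all a.

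Use induction on n and then on h_n + n ≥ 0. If h_a = −a for all a, use (3.4). Otherwise choose a with h_a > h_{a−1} − 1, and let u be the sum of the terms from the a-th onwards. Then r(u) > 0.

* If d(u) ≤ 0, then θ(u) < 0. The earlier terms contribute at most 0, by induction on n.
* If d(u) > 0, then θ(u) < θ(c⁻¹u). Replacing u by c⁻¹u gives a sum of the same form with smaller h_n, on which θ is at most 0 by induction.

This proves the claim, and hence θ(|y_T|) ≥ θ(|y_S|).

*Strictness.* Suppose T∖S and S∖T are both nonempty. If the least element of their union lies in T∖S, then h₁ ≥ 0 in the second sum. Otherwise the first exponent in the first sum is negative. In both cases the inequality is strict.

If T ≠ S and one contains the other, then r does not vanish on (3.3). So a generic θ does not vanish on it either. ∎

### 3.5 Proof of Theorem 2

Let θ = d − λr be generic, and put ψ(b) = θ(μ_θ(b)). By Lemma 2.1(c), C carries θ-factorizations of pure elements to (θ∘c⁻¹)-factorizations. The form θ∘c⁻¹ = qd − λq⁻¹r is of the same kind as θ. So (3.2), applied to cⁿy for large n, gives

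$$\psi(b(y))\ge\theta(|y|-|y_T|)\qquad\text{for every c-partition }y\text{ and every }T.\tag{3.5}$$

*The vertex.* Rescale −r, θ and d so that each takes the value −1 on α₁. Then −r ≤ θ ≤ d. With (F2), this shows that both factors in the θ-factorization b = x·z of a pure element are pure. Write x = b(y′) and z = b(y″).

We have ψ(x) = θ(|y′|) and ψ(z) = 0. So by (3.5), y′ and y″ satisfy the hypotheses of Lemma 3.5. Let (y,S) be the resulting pair, and put g(b) = b(y).

The map g preserves weights. It is injective, because S is the unique minimizer of θ(|y_T|), and so y determines y′ and y″. Hence g permutes the finite set Π₀ ∩ B_ν. By (3.5),

$$\psi(g(b))\ge\theta(|y|-|y_S|)=\theta(|y'|)=\psi(b).$$

Summing over Π₀ ∩ B_ν shows that equality holds for every b. Since g is surjective, every c-partition y arises in this way. So its minimizer S is unique, y^S is a c-partition, and μ_θ(b(y)) = |y| − |y_S|.

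*The label.* We use induction on ℓ, for all θ at once. The case ℓ = 0 is trivial. Applying a power of C, we may assume that y is ample. Then y_S and y^S are ample too. Put b = E(y) and μ = |y| − |y_S|, and define S′ as in the proof of (3.2).

Suppose 1 ∈ S. Then μ = |cŷ| − |(cŷ)_{S′}| lies in P(E(cŷ)) = P(t₁t₀b). So S′ is the minimizer for cŷ, and (1.1) gives (cŷ)^{S′} = y^S. By Lemma 2.1(b) applied twice, induction and Lemma 3.3,

$$b_\mu=E(y^S),\qquad t_1t_0(b^\mu)=E((c\hat y)_{S'})=t_1t_0E(y_S).$$

An element is determined by its weight and its image under t₁t₀. Hence b^μ = E(y_S).

Suppose 1 ∉ S. Then S′ is the minimizer for ŷ. We have ŷ_{S′} = y_S, and ŷ^{S′} is y^S with its first entry removed. The starred half of Lemma 2.1(b) gives in the same way

$$b^\mu=E(y_S),\qquad t_0^*t_1^*(b_\mu)=E(\hat y^{S'})=t_0^*t_1^*E(y^S).$$

Hence b_μ = E(y^S). ∎

### 3.6 Proof of Theorem 3

Choose λ > 0 so that θ = d − λr vanishes on β. Then θ(pα₀ + p′α₁) is a positive multiple of pβ₁ − p′β₀. Call a c-partition y *semistable* if θ(|y|) = 0 and θ(|y_S|) ≥ 0 for all S. Let G and G_st be the generating series, in formal variables ξ^ν, of the semistable and the stable c-partitions. The empty c-partition is counted in G only.

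*Step 1.* We show that

$$G=\prod_{n\ge1}(1-\xi^{n\beta})^{-\operatorname{mult}n\beta}.$$

The generating series of B is $\prod_{\alpha>0}(1-\xi^\alpha)^{-\operatorname{mult}\alpha}$. Let η be generic. By induction on height, a series with constant term 1 factors uniquely as F₊F₋ with F_± − 1 supported where ±η > 0. So by (F1), the series of B_η⁺ is the part of this product with η(α) > 0.

Fix a bound N on heights. Choose generic forms θ^± = d − λ^±r with λ⁺ < λ < λ⁻ very close to λ. After rescaling, θ⁻ ≤ θ⁺. Put $W=B^-_{\theta^-}\cap B^+_{\theta^+}$, a subset of Π₀.

By (F1) and (F2), the product $B^+_{\theta^-}\times W\to B^+_{\theta^+}$ is bijective. So up to height N, the series of W is the product in Step 1. By Theorem 2, up to height N, we have b(y) ∈ W if and only if y is semistable.

*Step 2.* We show that G = 1 + G·G_st.

Let y be semistable, and call S *null* if θ(|y_S|) = 0. If S is null, then y_S is semistable. By (3.3) with T ⊃ S, θ is nonnegative on the weight of each subsequence of y^S. In particular d is positive on the entries of y^S, so y^S is a semistable c-partition too.

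By Lemma 3.5, (y,S) ↦ (y^S, y_S) is therefore a bijection from semistable c-partitions with a chosen null set onto pairs of semistable c-partitions. The same lemma shows that the null sets of y are totally ordered by inclusion. So a nonempty y has exactly one null set S with y_S stable, namely the smallest nonempty one. This proves Step 2.

Thus G = 1/(1 − G_st) counts words in the stable c-partitions. By unique factorization into Lyndon words, $G=\prod_n(1-\xi^{n\beta})^{-L_n}$, where L_n is the number of Lyndon words of weight nβ. Comparing with Step 1 gives L_n = mult nβ. ∎

## 4. Arbitrary rank

We first record two properties of the polytopes P(b).

First, P(b) spans the subspace generated by the simple roots occurring in wt b. This follows from (2.2) by induction on height.

Second, the ends of any edge of P(b) can be named μ and μ′ so that

$$b_{\mu'}=b_\mu\cdot w,\qquad b^\mu=w\cdot b^{\mu'}\tag{4.1}$$

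for some w, which we call the *label of the edge*. To see this, let η be a form that is maximal exactly on the edge. Near η, choose generic forms θ₁ and θ₂ selecting the two ends, and a generic θ ≤ θ₁, θ₂. The form θ selects one of the ends. Apply Lemma 2.1(a) to θ and to the form among θ₁, θ₂ that selects the other end.

### Proof of Theorem 1

We prove that every factorization system gives a bijection B_ν → MV_ν, and that all of them give the same one. By Proposition 2.2 this suffices.

If ν involves at most two simple roots, this was proved in §3. Otherwise we use induction on height, and identify MV_μ with B_μ for all μ < ν.

*The map is well defined and injective.* The polytope P(b) has dimension at least 3, so it has an inner vertex. Condition (V) follows from (F2), and (E) is (4.1). The element b is the product of the two entries of any label, so the map is injective.

*The map is surjective.* Let P ∈ MV_ν, and let μ be an inner vertex with label (x,z). If a generic θ is maximal on P at μ, then (V) gives (x,z) ∈ B_θ⁺ × B_θ⁻. So the product x·z ∈ B_ν is defined.

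Let μ < μ′ be adjacent inner vertices, with labels (x,z) and (x′,z′). Let η be maximal exactly on the edge joining them. For small ε > 0, choose generic forms θ near η − ε·ht and θ′ near η + ε·ht. Then θ ≤ θ′, and these forms are maximal at μ and μ′ respectively.

By (E), x′ = x·w and z = w·z′. Since x′ ∈ B_{θ′}⁺ and z ∈ B_θ⁻, axiom (F2) gives w ∈ B_θ⁻ ∩ B_{θ′}⁺. By Lemma 2.1(a),

$$x'\cdot z'=(x\cdot w)\cdot z'=x\cdot(w\cdot z')=x\cdot z .$$

By (V) and the first property above, dim P ≥ 3. Balinski's theorem [Bal] says that the graph of an n-dimensional polytope stays connected when fewer than n vertices are removed. So the graph of P with 0 and ν removed is connected. Hence all labels of P have the same product b.

Every inner vertex of P is then a vertex of P(b), with the same label. By (V) it has the same tangent cone in both polytopes. Since all vertices of P are vertices of P(b), it also has the same neighbours in both. By Balinski's theorem for P(b), the inner vertices of P exhaust those of P(b). So P = P(b) as labelled polytopes.

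*The map does not depend on the system.* By what we have proved, an element of MV_ν is determined by any one of its labels. Given b ∈ B_ν, choose i with n = φᵢ(b) > 0. By (F4), in every system the image of b has the label (tᵢb, eᵢⁿ1) at an inner vertex. ∎

In particular, B carries exactly one factorization system. The proof also shows how to compute P(b): start from the label (tᵢb, eᵢⁿ1), and pass to neighbouring vertices using (V) and (E).

We end with the characterization by 2-faces. Write P_η for the face of a polytope P on which η is maximal.

**Corollary 4.1.** Let P ⊂ V be a polytope whose edges are labelled by elements of B. Suppose that whenever dim P_η ≤ 2, the face P_η is a translate of P(b′)_η, with the same edge labels, for some b′ ∈ B. Then P is a translate of P(b), with the same edge labels, for a unique b ∈ B.

*Proof.* We follow the argument of [BKT, §7.7]. The edge vectors of P lie in ±Q₊. So P has a unique vertex of least height, which we move to 0.

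For generic θ, the faces $P_{\theta+\tau\,\mathrm{ht}}$, τ ∈ ℝ, form an edge path starting at 0. Let w₁,…,w_n be its labels. Let θ_k be any generic form on this line that selects the k-th vertex of the path. By the hypothesis, (4.1) and (F2), we have $w_k\in B^-_{\theta_{k-1}}\cap B^+_{\theta_k}$.

By Lemma 2.1(a), the product b = w₁⋯w_n is defined and independent of the bracketing. Its θ_k-factorization is (w₁⋯w_k)·(w_{k+1}⋯w_n).

The path changes only when θ crosses one of finitely many hyperplanes. At a general crossing, one side of certain 2-faces is replaced by the other side. The labels along the two sides have the same product, because this holds in P(b′), by (4.1) and associativity. So b does not depend on θ.

Thus every generic θ is maximal at the same point of P and of P(b), and so P = P(b). Every edge lies on one of these paths, so the edge labels agree. The element b is unique because it is the product of the labels along any such path. ∎
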